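# Global well-posedness of the 3D quasi-geostrophic system with Ekman pumping for rough stratification and bounded potential vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novack and Vasseur proved global well-posedness for the 3D quasi-geostrophic system with Ekman pumping, for constant stratification and $H^3$ data. We prove it for every measurable stratification that degenerates to at most finite order at the ground and satisfies a local integrability condition. The potential vorticity need only be in $L^2\cap L^\infty$, and the surface buoyancy Hölder continuous. We obtain a log-Lipschitz bound on the velocity that is uniform in time, decay of the surface wind, and double exponential bounds on higher norms.

## 1. Introduction

Let $\Omega=\mathbb R^2$ or $\mathbb T^2$, let $J=(0,H)$ with $0<H\le\infty$, and let $\kappa>0$. The operators $\nabla,\nabla^\perp,\operatorname{div},\Delta$ act only on the horizontal variable $x\in\Omega$. Given a stratification $\lambda:J\to(0,\infty)$, the system for the stream function $\Psi(t,z,x)$ is

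$$
\begin{gathered}
q=\Delta\Psi+\partial_z(\lambda\partial_z\Psi),\qquad \theta=-\lambda\partial_z\Psi|_{z=0},\qquad u=\nabla^\perp\Psi,\\
\partial_tq+\operatorname{div}(uq)=0,\qquad \partial_t\theta+\operatorname{div}(U\theta)=\kappa\Delta\psi .
\end{gathered}\tag{QG}
$$

Here $\psi=\Psi|_{z=0}$ and $U=u|_{z=0}$. If $H<\infty$, the homogeneous Neumann condition is imposed at the top.

### Previous results

Desjardins and Grenier [DG] derived the model and constructed weak solutions. The strongest results I know of are the following.

* Novack and Vasseur [NV] treat $\lambda\equiv1$ on $\mathbb R^3_+$. They prove global existence and uniqueness when $\nabla_3\Psi_0\in H^m$, $m\ge3$, where $\nabla_3=(\partial_z,\nabla)$.
* Hu [Hu] treats $\lambda=z^a$, $a<1$, over $\mathbb T^2$ or a bounded convex domain, with $q_0\in L^2\cap L^\infty$. She constructs global weak solutions with $\theta\in L^\infty_tL^2\cap L^2_tH^{1/(2-a)}$. Her theorem does not give uniqueness, boundedness of the velocity, or propagation of regularity.

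When $q\equiv0$, these two systems reduce to critical SQG [KNV, CV] and modified critical SQG [CIW, MX], for which global regularity is known.

### Setting

We assume that $\lambda$ is measurable, put $B(z)=\int_0^z\lambda^{-1}$, and require:

* **(A1)** $B(z)<\infty$ for $z<H$. If $\Omega=\mathbb R^2$, also $\sup_z\int_{(z,z+1)\cap J}\lambda^{-1}<\infty$.
* **(A2)** For some $n$, $B(z)\ge z^n$ for all small $z>0$.

These hold for every measurable $\lambda$ bounded above and below. On $\mathbb T^2$ they hold for all of Hu's profiles.

Let $V$ consist of the $v\in L^2(J)$ that are locally absolutely continuous on $[0,H)$ with $\int\lambda|v'|^2<\infty$. Put $\mathfrak a_r(v,w)=\int_J(\lambda v'\bar w'+rv\bar w)$. Given $(q,\theta)\in L^2(J\times\Omega)\times L^2(\Omega)$, define the horizontal Fourier transform $\hat\Psi(\xi)\in V$, for $\xi\ne0$, by

$$
\mathfrak a_{|\xi|^2}(\hat\Psi,v)=\hat\theta\,v(0)-\int_J\hat q\,v\qquad\text{for all real }v\in V.\tag{1.1}
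$$

On $\mathbb T^2$ the zero mode of $\Psi$ plays no role and is set to zero, and integrals in $\xi$ are sums. We call $(q,\theta)$ a *state* if its energy

$$E=\int\mathfrak a_{|\xi|^2}(\hat\Psi,\hat\Psi)\,d\xi=\iint|\nabla\Psi|^2+\lambda|\partial_z\Psi|^2$$

is finite. A *solution* is a curve of states, weakly continuous in $L^2\times L^2$, which satisfies the two evolution equations in distributions, and for which $E$, $\|q\|_\infty$ and $\int_0^t\|U\|_2^2$ are locally bounded.

Let $\dot\Delta_j$, $j\in\mathbb Z$, be horizontal Littlewood–Paley blocks with spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. Put $\Delta_j=\dot\Delta_j$ for $j\ge1$ and $\Delta_0=1-\sum_{j\ge1}\Delta_j$. Write

$$|h|_j=\|\Delta_jh\|_\infty,\qquad \|h\|_{\mathcal C^\sigma}=\sup_{j\ge0}2^{j\sigma}|h|_j .$$

If $h$ depends on $z$, the $L^\infty$ norm includes $z$. For non-integer $\sigma>0$ this is the horizontal Hölder norm. Functions in $\mathcal C^1$ are log-Lipschitz in $x$. Elements of $\mathcal C^0$ need not be bounded.

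### Main result

**Theorem.** *Assume (A1) and (A2). For every state $(q_0,\theta_0)$ with $q_0\in L^\infty$ there is a global solution of (QG) with the following properties.*

**(a) Regularization, uniformly in time.** *For every $t_0>0$,*
$$\sup_{t\ge t_0}\big(\|\theta(t)\|_\infty+\|u(t)\|_{\mathcal C^1}\big)<\infty .$$
*Moreover $U(t)\to0$ in $\mathcal C^\sigma$ as $t\to\infty$, for every $\sigma<1$.*

**(b) Uniqueness.** *If $\theta_0\in\mathcal C^\gamma$ for some $\gamma>0$, then $\|\theta\|_\infty\in L^\infty_{\rm loc}[0,\infty)$ and $\|u\|_{\mathcal C^1}\in L^p_{\rm loc}[0,\infty)$ for some $p>1$. There is only one solution with these data and these two properties.*

**(c) Propagation of regularity.** *If $q_0\in\mathcal C^\sigma$ and $u_0\in\mathcal C^{1+\sigma}$ for some $\sigma>0$, then (b) applies and*
$$\|q(t)\|_{\mathcal C^\sigma}+\|\theta(t)\|_{\mathcal C^\sigma}+\|u(t)\|_{\mathcal C^{1+\sigma}}\le\exp(Ce^{Ct}).$$

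**(d) Sobolev data.** *If $\lambda\equiv1$, $J\times\Omega=\mathbb R^3_+$, and $\nabla_3\Psi_0\in H^m$ for a real $m>5/2$, then (b) applies and $\|\nabla_3\Psi(t)\|_{H^m}\le\exp(Ce^{Ct})$.*

Part (d) extends the theorem of [NV]. Smoothness in time for smooth data follows from it by differentiating the equations. Part (b) is a theorem of Yudovich type which admits potential vorticity patches, and it is new even for $\lambda\equiv1$. Parts (a)–(c) give global regularity and uniqueness for Hu's whole family on $\mathbb T^2$.

We do not treat lateral boundaries. We do not claim uniqueness when $\theta_0$ is only in $L^2$, which is not known even for critical SQG (see [Y]).

### Method

There are two main ideas.

First, for every $\lambda$ the Ekman dissipation is a positive superposition of the operators $1-e^{s\Delta}$. The surface velocity generated by $\theta$ is the *same* superposition of the operators $\nabla^\perp\int_0^se^{\tau\Delta}d\tau$. We compare the two for one $s$ at a time, so no scaling invariance is needed.

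Second, the interior forces the boundary through a term in $\mathcal C^0$, which a maximum principle cannot handle. We remove this term with a strongly damped auxiliary equation, at a logarithmic cost.

We use the modulus of continuity method of [KNV] with time-dependent moduli as in [K], and we control the drift by the dissipation as in [K, CVi]. The splitting into boundary and interior parts comes from [NV]. Standard Littlewood–Paley facts and Osgood's lemma are in [BCD].

Constants may depend on $\Omega,H,\lambda,\kappa$. Unless stated otherwise, they do not depend on the artificial viscosity $\varepsilon$ used below.

## 2. The elliptic problem

We use the following consequence of integration by parts.

**(M)** If a symbol is supported in $|\xi|\sim2^j$ and its derivatives of order $l\le4$ are bounded by $a2^{-jl}$, then its kernel is bounded by $Ca4^j(1+2^j|x|)^{-4}$.

For $v\in V$ we have

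$$|v(z)-v(z')|^2\le|B(z)-B(z')|\int\lambda|v'|^2.\tag{2.1}$$

Thus $(V,\mathfrak a_1)$ is a Hilbert space on which evaluation at each $z\in[0,H)$ is continuous. It is dense in $L^2(J)$, since it contains the compactly supported Lipschitz functions of $B$. Let $A\ge0$ be the self-adjoint operator of the form $\mathfrak a_0$. For $r>0$ define $G_r\in V$ by $\mathfrak a_r(v,G_r)=v(0)$. With $r=|\xi|^2$,

$$\hat\Psi=\hat\theta\,G_r-(r+A)^{-1}\hat q .$$

Put

$$\ell(r)=rG_r(0),\qquad L=\ell(-\Delta),\qquad L_j=\ell(4^j),\qquad \hat f=r\big((r+A)^{-1}\hat q\big)(0).$$

On $\mathbb T^2$, the zero modes of $L\theta$ and $f$ are zero. Then $\Delta\psi=-L\theta+f$, so the boundary equation is

$$\partial_t\theta+\operatorname{div}(U\theta)+\kappa L\theta=\kappa f.$$

The representation in the next lemma is familiar from the theory of Krein strings; see [KM].

**Lemma 1.** *There are a positive measure $\mu$ on $(0,\infty]$ and $\alpha\in(0,\frac12]$ such that*
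$$\ell(r)=\int(1-e^{-sr})\,\mu(ds),\qquad cr^{\alpha/2}\le\ell(r)\le Cr\quad(r\ge1).$$
*Also $\ell$ is nondecreasing, $\ell(r)/r$ is nonincreasing, and $|r^l\ell^{(l)}(r)|\le l!\,\ell(r)$.*

*Proof.* We have $G_r=(1+A)(r+A)^{-1}G_1$ and $G_r(0)=\mathfrak a_1(G_r,G_1)$. The spectral theorem gives $\ell(r)=\int_{[0,\infty)}\frac r{r+a}\,\varsigma(da)$ with $\varsigma\ge0$. This gives the monotonicity statements, the derivative bounds and the upper bound.

For $a>0$ we have $\frac r{r+a}=\int_0^\infty(1-e^{-sr})ae^{-as}ds$, and $a=0$ corresponds to $s=\infty$. This gives $\mu$.

For $v=(1-B/B(h))_+$ with $h$ small, Cauchy–Schwarz gives $1\le G_r(0)\,\mathfrak a_r(v,v)\le G_r(0)(h^{-n}+rh)$. We may assume $n\ge3$. Taking $h=r^{-1/(n+1)}$ for large $r$ gives the lower bound with $\alpha=2/(n+1)$. ∎

Thus $L=\int(1-e^{s\Delta})\mu(ds)$, where $e^{\infty\Delta}$ is zero on $\mathbb R^2$ and the mean on $\mathbb T^2$. Also $c2^{\alpha j}\le L_j\le C4^j$ for $j\ge0$. Define

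$$\Gamma_s=\int_0^se^{\tau\Delta}d\tau,\qquad K=\int_{(0,1]}\nabla^\perp\Gamma_s\,\mu(ds).$$

For $s\le1$ and $j\ge0$, (M) and Bernstein's inequality give

$$|\nabla\Gamma_sh|_j\le C2^{-j}\min(1,s4^j)|h|_j,\qquad\text{hence}\qquad |Kh|_j\le C2^{-j}L_j|h|_j.\tag{2.2}$$

For a state put

$$N=E^{1/2}+\|q\|_2+\|q\|_\infty+\|\theta\|_2,\qquad W=e+\sup_{j\ge0}L_j|\theta|_j .$$

**Lemma 2.** *For $j\in\mathbb Z$,*

$$\|\dot\Delta_ju\|_\infty\le C2^{-j}\big(\|\dot\Delta_jq\|_\infty+L_j\|\dot\Delta_j\theta\|_\infty\big),\qquad\|\dot\Delta_jf\|_\infty\le C\|\dot\Delta_jq\|_\infty.\tag{2.3}$$

*Moreover,*

$$L_j|\theta|_j\le C(2^j|U|_j+|q|_j)\quad(j\ge1),\tag{2.4}$$

$$|\hat f(\xi)|\le\ell(|\xi|^2)^{1/2}\|\hat q(\xi)\|_{L^2(J)},\qquad \sup_z\|\hat u(z)\|_{L^2(|\xi|\le2)}\le CN,\tag{2.5}$$

$$\|f\|_{\mathcal C^0}\le CN,\qquad\|u\|_{\mathcal C^1}\le C(N+W),\qquad\|U-K\theta\|_{\mathcal C^1}\le C(N+\|\theta\|_\infty).\tag{2.6}$$

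*In particular $\|\dot\Delta_ju\|_\infty\le C2^jN$ for $j\le0$.*

*Proof.* Let $v=(r+A)^{-1}g$ with $g\in L^2\cap L^\infty$ real. Testing with $(\pm v-\|g\|_\infty/r)_+$ gives $\|v\|_\infty\le\|g\|_\infty/r$. Testing the equation of $G_r$ with $(G_r-G_r(0))_+$ and $(G_r)_-$ gives $0\le G_r\le G_r(0)$. Since $\partial_r^lG_r=(-1)^ll!\,(r+A)^{-l}G_r$, we get

$$\|\partial_r^l(r+A)^{-1}g\|_\infty\le l!\,r^{-l-1}\|g\|_\infty,\qquad\|\partial_r^lG_r\|_\infty\le l!\,r^{-l-1}\ell(r).$$

These bounds hold at every $z\in[0,H)$, because elements of $V$ are continuous. Apply (M) for fixed $g$ and $z$, then take $g=\dot\Delta_jq(\cdot,y)$ and integrate the kernel bound in $y$. Together with (M) for $G_r(z)$, this proves (2.3).

Estimate (2.4) follows from $L\theta=f-\Delta\psi$ and (M) for the symbol $1/\ell$.

The first part of (2.5) follows from $\hat f=r\int G_r\hat q$ and $r\|G_r\|_2^2\le G_r(0)$. On $\mathbb T^2$ the second part follows from (2.3). On $\mathbb R^2$, (A1) and (2.1) give $\|v\|_\infty^2\le C\mathfrak a_1(v,v)$, which we apply to $|\xi|\hat\Psi$.

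The first two bounds in (2.6) follow. The third follows from (2.2) and (2.5) for the block $j=0$. For $j\ge1$ it follows from

$$\Delta(U-K\theta)=\nabla^\perp\Big(f-\int_{(1,\infty]}(1-e^{s\Delta})\theta\,\mu(ds)\Big),$$

since $\mu((1,\infty])<\infty$. ∎

## 3. A linear estimate

Call a triple of nonnegative integers *admissible* if its two largest entries differ by at most 3. If $(i,j,k)$ is not admissible, then $\Delta_j(\Delta_iv\,\Delta_kh)=0$. Put

$$\mathcal N_j(v,h)=\sum_{i,k:\ (i,j,k)\text{ admissible}}2^{\min(i,j,k)}|v|_i|h|_k .$$

Splitting according to which index is smallest gives

$$
\begin{aligned}
\mathcal N_j(v,h)\le{}&\sum_{i\le j}2^i|v|_i\sum_{|k-j|\le3}|h|_k+C\|v\|_{\mathcal C^1}\sum_{k\ge j}2^{j-k}|h|_k\\
&+\sum_{|i-j|\le3}|v|_i\sum_{k\le j}2^k|h|_k .
\end{aligned}\tag{3.1}
$$

In particular, uniformly for $0\le\gamma\le\frac12$,

$$\mathcal N_j\le C\|v\|_{\mathcal C^1}\sup_k(1+k)|h|_k,\qquad \mathcal N_j\le C(1+j)2^{-\gamma j}\|v\|_{\mathcal C^1}\|h\|_{\mathcal C^\gamma}.\tag{3.2}$$

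**Lemma 3.** *Let $\nu\in\{0,\kappa\}$, $R,\varepsilon\ge0$ and $T\le1$. Let $v\in L^1(0,T;\mathcal C^1)$ be divergence free. Let $h$ be a bounded, weakly continuous solution on $[0,T]\times\Omega$, with values in $L^2$ if $\nu>0$, of*
$$\partial_th+\operatorname{div}(vh)+(\nu L+R-\varepsilon\Delta)h=F .$$
*Then, with $\rho_j=R+\nu L_j$,*
$$|h(t)|_j\le Ce^{-ct\rho_j}|h(0)|_j+C\int_0^te^{-c(t-\tau)\rho_j}\big(|F|_j+\mathcal N_j(v,h)\big)\,d\tau .$$

*Proof.* For $j=0$ use Duhamel's formula, the contractivity of $e^{-tL}$ on $L^\infty$, and $t\le1$.

For $j\ge1$, let $P_t$ be the kernel of $e^{-t(\nu L+R-\varepsilon\Delta)}\Delta_j$. Lemma 1 and (M) give

$$\|P_t*g\|_\infty\le Ce^{-ct\rho_j}|g|_j,\qquad \|P_t\|_1+2^{-j}\|\nabla P_t\|_1+\big\||x|\nabla P_t\big\|_1\le Ce^{-ct\rho_j}.$$

Fix $(t,x)$ and solve $\dot X=\sum_{i\le j-4}\Delta_iv(\tau,X)$ with $X(t)=x$. Then

$$\frac d{d\tau}(P_{t-\tau}*h)(X)=(P_{t-\tau}*F)(X)-\int\nabla P_{t-\tau}(X-y)\cdot\big(v(y)-\dot X\big)h(y)\,dy.$$

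Expand $v$ in blocks $i$ and $h$ in blocks $k$. Only admissible triples contribute.

* For $i\le j-4$, use $|\Delta_iv(y)-\Delta_iv(X)|\le C2^i|v|_i|y-X|$.
* For $i>j-4$, either leave the derivative on $P$ or, using $\operatorname{div}v=0$, move it to $\Delta_kh$. This costs $C2^{\min(j,k)}\le C2^{\min(i,j,k)}$.

So the integral is at most $Ce^{-c(t-\tau)\rho_j}\mathcal N_j$. Integrate in $\tau$. ∎

## 4. A modulus of continuity

In Sections 4 and 5, *smooth* means of class $C^1([0,T];H^l(\Omega))$ for all $l$. Functions on $\mathbb T^2$ are regarded as periodic functions on $\mathbb R^2$.

**Proposition 4.** *For $M\ge1$ there are $\delta_0,c_0,C>0$ with the following property. Let $0<\delta\le\delta_0$, and let $\eta$ be a smooth solution of*
$$\partial_t\eta+(K\eta+b)\cdot\nabla\eta+\kappa L\eta-\varepsilon\Delta\eta=F,$$
*where at all times $\|\eta\|_\infty\le M/3$, $\|b\|_{\mathcal C^1}\le M$ and $\|F\|_\infty\le\delta^{-\alpha/2}$. Then*
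$$\|\eta(t)\|_{\mathcal C^\gamma}\le C\quad\text{for }t\ge\delta^{\alpha/2},\qquad\text{where }\gamma=\frac{c_0}{\log(1/\delta)}\le\frac\alpha2 .$$

*Proof.* **Step 1: the modulus.** Let $\epsilon_0>0$ be a small constant, to be chosen depending only on $\kappa$. Set $\omega=M$ on $[\delta,\infty)$. On $(0,\delta)$ define $\omega$ by

$$r\,\omega'(r)\,I(r)=\epsilon_0\,\omega(r),\qquad I(r)=\int_r^1\omega(\rho)\frac{d\rho}\rho .\tag{4.1}$$

In the variable $\log(\delta/r)$ this is the system $\dot I=\omega$, $\dot\omega=-\epsilon_0\omega/I$, with initial values $\omega=M$ and $I=M\log(1/\delta)$. Its solution is global, with $0<\omega\le M$. The quantity $\omega+\epsilon_0\log I$ is conserved, so

$$M\log(1/\delta)\le I\le e^{M/\epsilon_0}M\log(1/\delta).$$

Put $c_0=\epsilon_0e^{-M/\epsilon_0}/M$. For $\delta_0$ small we have, on $(0,\delta)$,

$$\gamma\le\frac{r\omega'}\omega\le\frac{\epsilon_0}{M\log(1/\delta)}\le\frac\alpha2,\qquad \frac{r\omega''}{\omega'}=\frac{r\omega'}\omega-1+\frac\omega I\le-\frac12.\tag{4.2}$$

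Thus $\omega$ is concave on $(0,\infty)$ and $\omega(2r)\le2^{1/4}\omega(r)$. Also $M(r/\delta)^{\alpha/2}\le\omega(r)\le M(r/\delta)^\gamma$ for $r\le\delta$.

Let $\zeta(t)=(\delta^{\alpha/2}-t)_+^{2/\alpha}$. We claim that

$$\eta(t,x)-\eta(t,y)<\omega(|x-y|+\zeta(t))\qquad(x\ne y).\tag{4.3}$$

Since $\delta^{-\gamma}=e^{c_0}$, this proves the proposition.

Inequality (4.3) holds at $t=0$. Uniformly on $[0,T]$, it also holds when $|x-y|\ge\delta$, when $|x-y|$ is small (by smoothness), and on $\mathbb R^2$ when $|x|$ is large. So if it fails, there is a first time $t>0$ at which equality holds for some $x\ne y$.

Put $d=|x-y|$ and $r=d+\zeta(t)$. Then $r<\delta$. At this time $\nabla\eta(x)=\nabla\eta(y)$ has length $\omega'(r)$, and $\Delta\eta(x)\le\Delta\eta(y)$. Hence

$$\kappa D\le\omega'(r)\Big(\int_{(0,1]}V_s\,\mu(ds)+|b(x)-b(y)|+|\dot\zeta|\Big)+2\delta^{-\alpha/2},\tag{4.4}$$

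where

$$D=\int D_s\,\mu(ds),\qquad D_s=\omega(r)-e^{s\Delta}\eta(x)+e^{s\Delta}\eta(y),\qquad V_s=|\nabla\Gamma_s\eta(x)-\nabla\Gamma_s\eta(y)|.$$

**Step 2: the dissipation.** Let $\varpi$ be the odd function equal to $\omega(\rho+\zeta)$ for $\rho>0$. Let $p_s$ and $n_s$ be the heat kernels in dimensions two and one. Choose coordinates with $x=(d/2,0)=-y$, and write $\bar w=(-w_1,w_2)$. Then

$$
\begin{aligned}
e^{s\Delta}\eta(x)-e^{s\Delta}\eta(y)&=\int_{w_1>0}\big(p_s(x-w)-p_s(x-\bar w)\big)\big(\eta(w)-\eta(\bar w)\big)\,dw\\
&\le\int_{\mathbb R}n_s(h)\,\varpi(d+2h)\,dh,
\end{aligned}
$$

because the difference of the kernels is positive. Thus $D_s\ge\int_0^\infty n_sQ\,dh$, where

$$Q(h)=2\varpi(d)-\varpi(d+2h)-\varpi(d-2h).$$

By (4.2), $\omega''\le-\omega'(r)/(2r)$ on $(0,r]$. So $Q\ge h^2\omega'(r)/r$ for $2h<d$. For $2h>d$, subadditivity gives $Q\ge2\omega(r)-\omega(2d)\ge\omega(r)/2\ge r\omega'(r)$. Therefore, with an absolute constant $c$,

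$$D_s\ge c\,\frac{s\,\omega'(r)}r\quad(s\le r^2),\qquad D_s\ge c\,\omega(r)\quad(r^2<s\le\infty).\tag{4.5}$$

Integrating in $\mu$ and using Lemma 1 and (4.2), we obtain

$$D\ge c\,r\omega'(r)\,\ell(r^{-2})\ge c\,r^{1-\alpha}\omega'(r)\ge c\,\gamma M\delta^{-\alpha}.\tag{4.6}$$

**Step 3: the drift for $s\le r^2$.** The function $\mathfrak d(h)=\omega(r)-\eta(x+h)+\eta(y+h)$ takes values in $[0,2\omega(r)]$, and $\int p_s\mathfrak d=D_s$. The kernel of $\nabla\Gamma_s$ is odd, and its modulus is

$$\frac{e^{-|h|^2/4s}}{2\pi|h|}=\frac{2s}{|h|}\,p_s(h).$$

Hence $V_s\le\int\frac{2s}{|h|}p_s\mathfrak d$. Splitting at $|h|=\varrho$ gives $V_s\le2\varrho\,\omega(r)+2sD_s/\varrho$ for every $\varrho>0$. So $V_s\le4(s\,\omega(r)D_s)^{1/2}$. By (4.5) and (4.2),

$$\omega'(r)V_s\le C\big(r\omega'(r)\omega(r)\big)^{1/2}D_s\le C\Big(\frac{\epsilon_0M}{\log(1/\delta)}\Big)^{1/2}D_s .$$

**Step 4: the drift for $r^2<s\le1$.** We have $|\eta|_0\le CM$. For $j\ge1$, concavity of $\omega$ gives $|\eta|_j\le C\omega(2^{-j}+\zeta)\le C\omega(\max(2^{-j},r))$. By (2.2),

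$$V_s\le C\sum_{j\ge0}\min(r,2^{-j})|\eta|_j\le Cr\,(M+I(r))\le Cr\,I(r),$$

with absolute constants. By (4.1) and (4.5), $\omega'(r)V_s\le C\epsilon_0D_s$.

**Step 5: conclusion.** Choose $\epsilon_0$, and then $\delta_0$, so that $\omega'(r)V_s\le\frac\kappa2D_s$ in both ranges. We have $|b(x)-b(y)|\le CMr\log(1/r)$ and $|\dot\zeta|\le Cr^{1-\alpha/2}$. Divide (4.4) by $D$ and use (4.6):

$$\frac\kappa2\le C\Big(Mr^\alpha\log\frac1r+r^{\alpha/2}+\gamma^{-1}\delta^{\alpha/2}\Big).$$

Since $r<\delta$, this is false for $\delta_0$ small. ∎

## 5. The log-Lipschitz bound

**Proposition 5.** *Let $0<T\le1$ and $\varepsilon>0$. Let $\theta,b,f$ be smooth, with $\operatorname{div}b=0$, $U=K\theta+b$, and*
$$\partial_t\theta+U\cdot\nabla\theta+\kappa L\theta-\varepsilon\Delta\theta=\kappa f.$$
*If $\|\theta\|_\infty+\|b\|_{\mathcal C^1}+\|f\|_{\mathcal C^0}\le M_0$ on $[0,T]$, then $W(T)\le C(M_0,T)$.*

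*Proof.* Constants here may depend on $M_0$. Let $W^*(a)=\sup_{[a,T]}W$, which is finite by smoothness. Fix $0\le a<a+\tau\le T$ and write $w=W^*(a)$. By (2.2), $\|U\|_{\mathcal C^1}\le Cw$ on $[a,T]$.

**Step 1: removing the force.** For $R\ge1$, let $g$ be the smooth solution on $[a,T]$ of the linear parabolic equation

$$\partial_tg+U\cdot\nabla g+(\kappa L+R-\varepsilon\Delta)g=\kappa f,\qquad g(a)=0.$$

Let $\Theta=\sup_{t,j}(R+L_j)|g|_j<\infty$. Lemma 3 and the first bound in (3.2) give

$$\Theta\le C+Cw\,\Theta\sup_k\frac{1+k}{R+L_k}\le C+Cw\,R^{-1/2}\,\Theta.$$

Take $R=C'w^2$ with $C'$ large. Then $\Theta\le C$. It follows that

$$\|g\|_{\mathcal C^\alpha}+\|Kg\|_{\mathcal C^1}\le C,\qquad \|Rg\|_\infty\le C\sum_j\min(1,R2^{-\alpha j})\le C\log w.$$

**Step 2: a Hölder bound.** The function $\eta=\theta-g$ solves the equation of Proposition 4 with $b+Kg$ in place of $b$ and with $F=Rg$. The constant $M$ can be chosen to depend only on $M_0$. Define $\delta$ by $\delta^{-\alpha/2}=C_1(\tau^{-1}+\log w)$, with $C_1$ large. Proposition 4 gives

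$$\|\theta(t)\|_{\mathcal C^\gamma}\le C\quad\text{for }t\ge a+\tau/2,\qquad \gamma^{-1}\le C\big(\log(e/\tau)+\log\log w\big).$$

**Step 3: closing the estimate.** Apply Lemma 3 from time $a+\tau/2$, with the second bound in (3.2). For $t\ge a+\tau$,

$$L_j|\theta(t)|_j\le C\tau^{-1}+Cw(1+j)2^{-\gamma j}.$$

For $C_2$ large and $j\ge C_2\gamma^{-2}$, the last term is at most $w/4$. For smaller $j$ we use

$$L_j|\theta|_j\le C4^j\le\exp\big(C\log^2(e/\tau)\big)+\exp\big(C(\log\log w)^2\big).$$

The last exponential is at most $w/4+C$. Altogether,

$$W^*(a+\tau)\le\tfrac12W^*(a)+\exp\big(C\log^2(e/\tau)\big).$$

Iterate this with $a=T/(l+1)$ and $a+\tau=T/l$, for $l=1,2,\dots$. Since $W^*(0)<\infty$,

$$W(T)\le\sum_{l\ge1}2^{1-l}\exp\Big(C\log^2\frac{e\,l(l+1)}T\Big)<\infty.\qquad∎$$

## 6. Existence and regularity

We solve (QG) with $\varepsilon\Delta q$ and $\varepsilon\Delta\theta$ added to the right-hand sides, and with data $e^{\varepsilon\Delta}(q_0,\theta_0)$.

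**Step 1: local solutions.** For $\sigma\ge2$, let $X^\sigma$ be the Banach space of states with norm $N+\|q\|_{\mathcal C^\sigma}+\|\theta\|_{\mathcal C^\sigma}$.

The linear system $\partial_tq=0$, $\partial_t\theta=\kappa\Delta\psi$ has the solution $\theta(t)=e^{-\kappa tL}\theta(0)+\kappa\int_0^te^{-\kappa\tau L}f\,d\tau$. By (1.1) this flow decreases the energy at each frequency. By (2.3) and (2.5) it is therefore bounded on $X^\sigma$ for $t\le1$. It commutes with $e^{\varepsilon t\Delta}$.

Lemma 2 gives $\|u\|_{\mathcal C^{\sigma-1}}\le C\|(q,\theta)\|_{X^\sigma}$. By (1.1), a pair $(\operatorname{div}F,\operatorname{div}F_0)$ has energy at most $C(\|F\|_2^2+\|F_0\|_{H^1}^2)$. With the usual product estimates, for $t\le1$,

$$\big\|e^{\varepsilon t\Delta}\big(\operatorname{div}(uq),\operatorname{div}(U\theta)\big)\big\|_{X^\sigma}\le C_\varepsilon t^{-1/2}\|(q,\theta)\|_{X^2}\|(q,\theta)\|_{X^\sigma}.$$

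The corresponding bilinear bound holds on $X^\sigma\times X^\sigma$. The contraction principle gives a local solution. It persists, and stays in every $X^\sigma$, as long as its $X^2$ norm is bounded.

All horizontal derivatives of $u$ are bounded. So repeated use of Duhamel's formula puts all horizontal derivatives of $q$ and $\theta$ in $L^2$. In particular $\theta,U,f$ are smooth in the sense of Section 4.

Steps 2–5 take place on the maximal interval of existence. Constants may depend on $N(0)$.

**Step 2: $N$ is bounded uniformly in time.** The norms $\|q\|_2$ and $\|q\|_\infty$ do not increase. By (1.1) and $u\cdot\nabla\Psi=0$,

$$E(t)+2\kappa\int_0^t\|U\|_2^2\le E(0).\tag{6.1}$$

Taking a fixed $v$ with $v(0)=1$ in (1.1) gives $\|\hat\theta\|_{L^2(0<|\xi|\le1)}\le C$. On $\mathbb T^2$ the mean of $\theta$ is conserved. Hence $\|L^{1/2}\theta\|_2^2\ge c\|\theta\|_2^2-C$. By (2.5),

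$$\frac d{dt}\|\theta\|_2^2+\kappa\|L^{1/2}\theta\|_2^2\le\kappa\|q\|_2^2 .$$

Thus $N(t)\le C$. By (2.6), $\|f\|_{\mathcal C^0}\le C$ and $\|u\|_{\mathcal C^1}\le CW$.

**Step 3: bounds for positive times.** We use De Giorgi's iteration, as in [CV, NV]. Let $w=(\theta-a)_+$ with $a>0$.

On $\{w>0\}$ we have $(1-e^{s\Delta})\theta\ge(1-e^{s\Delta})w$. Hence $\int wL\theta\ge\|L^{1/2}w\|_2^2$. By Cauchy–Schwarz,

$$\|w(\cdot+h)-w\|_1\le C|\{w>0\}|^{1/2}|h|^{\alpha/2}\|w\|_{H^{\alpha/2}}.$$

Therefore $|\int fw|\le C\sum_j\|\Delta_jw\|_1\le C|\{w>0\}|^{1/2}\|w\|_{H^{\alpha/2}}$. By Lemma 1,

$$\frac d{dt}\|w\|_2^2+c\|w\|_{H^{\alpha/2}}^2\le C\|w\|_2^2+C|\{w>0\}|.$$

Take any time interval of length $\tau\le1$ and translate it to $[0,\tau]$. For $M\ge1$ put

$$w_l=(\theta-M(1-2^{-l}))_+,\qquad t_l=\tfrac\tau2(1-2^{-l}),\qquad y_l=\int_{t_l}^\tau\|w_l\|_2^2 .$$

We have $|\{w_{l+1}>0\}|\le4^{l+1}M^{-2}\|w_l\|_2^2$. Integrate the differential inequality and average the starting time over $[t_l,t_{l+1}]$. This bounds the squared norm of $w_{l+1}$ in $L^\infty_tL^2\cap L^2_tH^{\alpha/2}$ on $[t_{l+1},\tau]$ by $C\tau^{-1}4^ly_l$. That space embeds in $L^{2+\alpha}_{t,x}$, so

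$$y_{l+1}\le C\tau^{-1}4^ly_l\,\big(4^lM^{-2}y_l\big)^{\alpha/(2+\alpha)}.$$

Since $y_0\le C$, we get $y_l\to0$ when $M=M(\tau)$ is large. The same argument applies to $-\theta$. Thus $\|\theta(t)\|_\infty\le C(\tau)$ for all $t\ge\tau$.

For $t\ge t_0$ and $t_0\le1$, apply Proposition 5 on $[t-t_0/2,t]$. Its hypotheses hold by (2.6). We obtain

$$\|\theta(t)\|_\infty+W(t)+\|u(t)\|_{\mathcal C^1}\le C(t_0)\qquad(t\ge t_0).\tag{6.2}$$

**Step 4: Hölder data.** Suppose $\theta_0\in\mathcal C^\gamma$. We may assume $\gamma\le\alpha$. Constants may now also depend on $\gamma$ and $\|\theta_0\|_{\mathcal C^\gamma}$. Put $\beta=\gamma/2$ and

$$S(t)=\sup_{\tau\le t}\big(\|\theta(\tau)\|_{\mathcal C^\gamma}+\tau^{1-\beta}W(\tau)\big).$$

We have $\int_0^te^{-c(t-\tau)L_j}\tau^{\beta-1}d\tau\le Ct^\beta\min(1,(tL_j)^{-1})$. So for $t\le1$, Lemma 3 and (3.2) give

$$|\theta(t)|_j\le Ce^{-ctL_j}2^{-\gamma j}+CL_j^{-1}+CS(t)^2(1+j)2^{-\gamma j}t^\beta\min\big(1,(tL_j)^{-1}\big).$$

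Multiply first by $2^{\gamma j}$ and then by $t^{1-\beta}L_j$. Use $\min(1,y)\le y^{\beta/2}$ and $c2^{\alpha j}\le L_j\le C4^j$. The result is $S(t)\le C+Ct^{\beta/2}S(t)^2$. By continuity, $S$ is bounded on an interval independent of $\varepsilon$. Together with (6.2), this gives for all $t>0$

$$\|\theta(t)\|_{\mathcal C^\gamma}\le C,\qquad W(t)\le C(1+t^{\beta-1}).\tag{6.3}$$

Fix $p>1$ with $p(1-\beta)<1$. Then $W$ is bounded in $L^p$ uniformly over unit time intervals.

**Step 5: higher regularity.** For $\sigma>0$ put

$$Z=e+\|q\|_{\mathcal C^\sigma}+\sup_j2^{j\sigma}L_j|\theta|_j .$$

Under the hypotheses of (c), (2.4) bounds $Z(0)$ and $\|\theta_0\|_{\mathcal C^\alpha}$, so (6.3) applies. Constants may now depend on $\sigma$ and $Z(0)$.

By Lemma 2, $2^i|u|_i\le C\min(W,2^{-i\sigma}Z)$. Hence $\sum_i2^i|u|_i\le CW\log Z$. Then (3.1) gives

$$2^{j\sigma}\mathcal N_j(u,q)\le CWZ\log Z,\qquad 2^{j\sigma}\mathcal N_j(U,\theta)\le C\big((1+j)L_j^{-1}W+2^{-\gamma j}\big)Z.$$

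On an interval $[a,a+\tau]$ with $\tau\le1$, let $\bar Z(t)=\sup_{[a,t]}Z$. Lemma 3, applied in each horizontal layer, gives

$$\|q(t)\|_{\mathcal C^\sigma}\le CZ(a)+C\int_a^tW\bar Z\log\bar Z .$$

For $\theta$, Lemma 3, (2.3) and Hölder's inequality give

$$2^{j\sigma}L_j|\theta(t)|_j\le CZ(a)+C\sup_{[a,t]}\|q\|_{\mathcal C^\sigma}+C\chi_j(\tau)\bar Z(t),$$

where

$$\chi_j(\tau)=(1+j)\min(\tau,L_j^{-1})^{1-1/p}+2^{-\gamma j}\min(1,\tau L_j).$$

As $\tau\to0$, $\sup_j\chi_j(\tau)\to0$. So for a fixed small $\tau$, independent of $a$,

$$\bar Z(t)\le CZ(a)+C\int_a^tW\bar Z\log\bar Z .$$

Gronwall's lemma gives $\log\bar Z(a+\tau)\le C\log Z(a)$. Iterating,

$$\log Z(t)\le Ce^{Ct}.\tag{6.4}$$

For arbitrary data and fixed $\varepsilon$, the mollified data satisfy the hypotheses of (c) with $\sigma=2$. Then (6.4), with constants depending on $\varepsilon$, bounds the $X^2$ norm. So the viscous solutions are global.

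**Step 6: the limit $\varepsilon\to0$.** By Step 2, the fluxes $uq$, $U\theta$ and $\nabla\psi$ are bounded in $L^\infty_tL^2$, $L^2_tL^1$ and $L^2_tL^2$ respectively. Along a subsequence, $(q,\theta)$ therefore converges weakly in $L^2\times L^2$, locally uniformly in time.

For fixed $j,z,x$, the value $\dot\Delta_ju(z,x)$ is a continuous linear functional of $(q,\theta)\in L^2\times L^2$, so it converges. For $t\ge t_0$, Lemma 2 and (6.2) give

$$\|\dot\Delta_ju\|_\infty\le C(t_0)2^{-|j|}.\tag{6.5}$$

Hence $u$ and $U$ converge pointwise and boundedly for $t\ge t_0$, and the fluxes converge weakly there. The flux bounds make the contribution of $(0,t_0)$ to the weak formulation uniformly small. The limit is therefore a solution. It inherits (6.1), (6.2) and (6.5), and also (6.3) and (6.4) under their hypotheses.

For fixed $j$, the function $t\mapsto\|\dot\Delta_jU(t)\|_\infty$ is Lipschitz on $[1,\infty)$, by (2.3) and the equations. It is square integrable by (6.1). So it tends to zero. With (6.5), this gives $U(t)\to0$ in $\mathcal C^\sigma$ for $\sigma<1$.

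This proves (a), (c) and the existence statement in (b).

## 7. Uniqueness

Let $(q^1,\theta^1)$ and $(q^2,\theta^2)$ be two solutions in the class of (b) with the same data. We work on $[0,1]$; the argument then repeats on later unit intervals. Constants may depend on both solutions. Put $w=1+\|u^1\|_{\mathcal C^1}+\|u^2\|_{\mathcal C^1}\in L^p(0,1)$, with $1<p<\infty$.

Lemma 3 and (3.2), the latter with exponent $0$, give

$$|\theta^1|_j+|\theta^2|_j\le C2^{-\gamma j}+C(1+j)L_j^{-(1-1/p)}.$$

After decreasing $\gamma$, both $\theta^1$ and $\theta^2$ are thus bounded in $\mathcal C^\gamma$, with $0<\gamma\le\frac12$.

Denote differences by tildes. They satisfy

$$
\begin{aligned}
\partial_t\tilde q+\operatorname{div}(u^1\tilde q)&=-\operatorname{div}(\tilde uq^2),\\
\partial_t\tilde\theta+\operatorname{div}(U^1\tilde\theta)+\kappa L\tilde\theta&=\kappa\tilde f-\operatorname{div}(\tilde U\theta^2).
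\end{aligned}
$$

As is usual for the Euler equation [BCD], we estimate them with one derivative less. Put $d_j=2^{-j}|\tilde q|_j$, $a_j=2^{-j}|\tilde\theta|_j$, and

$$Y=\sup_{j\ge0}d_j+\sum_{j\ge0}a_j+\sup_{j\le0}\|\dot\Delta_j\tilde u\|_\infty,\qquad \mathcal D=\sum_{j\ge0}L_ja_j,\qquad \Phi=Y\log(e+Y^{-1}).$$

The function $Y$ is bounded, and $\mathcal D\le Cw$ by (2.4). We have $d_j\le\min(Y,C2^{-j})$, and $\|\dot\Delta_j\tilde u\|_\infty\le\min(Y,C2^j)$ for $j\le0$. With (2.3), this gives

$$\sum_jd_j+\sup_j(1+j)d_j+|\tilde u|_0\le C\Phi,\qquad |\tilde u|_j\le C(d_j+L_ja_j)\quad(j\ge1).\tag{7.1}$$

In particular $\|\tilde u\|_\infty\le C(\Phi+\mathcal D)$.

**The boundary.** Apply Lemma 3 to $\tilde\theta$, both as stated and after multiplying by $L_j$ and integrating in time. This gives

$$\sum_ja_j(t)+\int_0^t\mathcal D\le C\int_0^t\sum_j2^{-j}\Big(\mathcal N_j(U^1,\tilde\theta)+|\tilde f|_j+|\operatorname{div}(\tilde U\theta^2)|_j\Big).$$

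We bound the three sums on the right.

By (3.1), the first is at most $Cw\sum_k(1+k)a_k$.

The second is at most $C\Phi$. For $j\ge1$ use (2.3). For $j=0$ use $\tilde f=\Delta\tilde\psi+L\tilde\theta$ and $|Lh|_0\le C|h|_0\int\min(1,s)\mu(ds)$.

The third is at most

$$C\sum_{(i,j,k)\text{ admissible}}2^{\min(j,k)-j}\,|\tilde U|_i\,2^{-\gamma k}\le C\sum_i(1+i)2^{-\gamma i}|\tilde U|_i .$$

By (7.1), the total is at most $C\Phi+C\sum_k(1+k)(w+2^{-\gamma k}L_k)a_k$. Since $L_k\ge c2^{\alpha k}$, Young's inequality gives, for every $\epsilon>0$,

$$(1+k)(w+2^{-\gamma k}L_k)\le\epsilon L_k+C_\epsilon w^p .$$

Absorbing the term in $\mathcal D$, we get

$$\sum_ja_j(t)+\int_0^t\mathcal D\le C\int_0^tw^p\,\Phi.\tag{7.2}$$

**The interior.** By (3.1) and (7.1), $2^{-j}\mathcal N_j(u^1,\tilde q)\le Cw\Phi$. Also $2^{-j}|\operatorname{div}(\tilde uq^2)|_j\le C\|\tilde u\|_\infty$. Lemma 3, applied for almost every $z$, gives

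$$\sup_jd_j(t)\le C\int_0^t(w\Phi+\mathcal D).\tag{7.3}$$

**Low frequencies.** Let $j\le0$. Integrate the equations in divergence form and use (2.3). The divergence cancels the factor $2^{-j}$, so

$$\|\dot\Delta_j\tilde u(t)\|_\infty\le C\int_0^t\Big(\|\dot\Delta_j(u^1\tilde q)\|_\infty+\|\dot\Delta_j(U^1\tilde\theta)\|_\infty+\|\tilde u\|_\infty\Big).$$

For $j\le0$ we have $\|\dot\Delta_j(vh)\|_\infty\le C\sum_{|i-k|\le3}|v|_i|h|_k$. So the first two terms are at most $Cw\sum_k(d_k+a_k)$, and the whole integrand is at most $C(w\Phi+\mathcal D)$.

Combining this with (7.2) and (7.3),

$$Y(t)\le C\int_0^tw^p\,Y\log(e+Y^{-1}).$$

Osgood's lemma gives $Y=0$. This proves (b).

## 8. Sobolev regularity

Let $\lambda\equiv1$ on $\mathbb R^3_+$, so that $L=(-\Delta)^{1/2}$. Let $\nabla_3\Psi_0\in H^m$ with $m>5/2$. By Sobolev embedding, (c) applies with $\sigma=\min(\frac12,m-\frac52)$. It suffices to bound the viscous solutions uniformly in $\varepsilon$.

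The explicit formula

$$\hat\Psi=\frac{e^{-|\xi|z}}{|\xi|}\hat\theta-\frac1{2|\xi|}\int_0^\infty\big(e^{-|\xi||z-z'|}+e^{-|\xi|(z+z')}\big)\hat q(z')\,dz'$$

gives $|\partial_zu|_0\le CN$. With (M), it gives $|\partial_zu|_j\le C(|q|_j+2^j|\theta|_j)$ for $j\ge1$. Hence $\Lambda:=1+\|u\|_{W^{1,\infty}(\mathbb R^3_+)}\le CW\log Z$. By (6.3) and (6.4),

$$\int_0^t\Lambda\le Ce^{Ct}.\tag{8.1}$$

Let $\mathcal J=(1-\Delta)^{1/2}$. The trace theorem and regularity for the Neumann problem give

$$\|\nabla_3\Psi\|_{H^m}\simeq E^{1/2}+\|q\|_{H^{m-1}}+\|\theta\|_{H^{m-1/2}}\simeq\|\mathcal J^m\nabla_3\Psi\|_2+\|q\|_{H^{m-1}}.\tag{8.2}$$

This norm is finite for the viscous solutions, because it can be added to the norm of $X^\sigma$ in Step 1 of Section 6. Indeed, the linear flow is bounded in it since $L^{-1}f=\theta-L\psi\in H^{m-1/2}$. The products obey $\|gh\|_{H^l}\le C(\|g\|_\infty\|h\|_{H^l}+\|h\|_\infty\|g\|_{H^l})$.

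We use the Kato–Ponce estimate [KP], in the form given in [T, §3.6]. For an operator $P$ with symbol in $S^m_{1,0}$, $m>0$,

$$\|P(gh)-gPh\|_2\le C\big(\|g\|_{W^{1,\infty}}\|h\|_{H^{m-1}}+\|g\|_{H^m}\|h\|_\infty\big).\tag{8.3}$$

As observed in [PV], the field $u\cdot\nabla\nabla_3\Psi$ has three-dimensional divergence $u\cdot\nabla q$ and outward normal trace $U\cdot\nabla\theta$. Hence

$$\iint(\partial_t+u\cdot\nabla-\varepsilon\Delta)\nabla_3\Psi\cdot\nabla_3\varphi=-\kappa\int\nabla\psi\cdot\nabla\varphi|_{z=0}.$$

Take $\varphi=\mathcal J^{2m}\Psi$. The right side is then nonpositive. Applying (8.3) in each layer gives

$$\frac d{dt}\|\mathcal J^m\nabla_3\Psi\|_2\le C\Lambda\|\mathcal J^m\nabla_3\Psi\|_2 .$$

Extend $u$ and $q(0)$ to $\mathbb R^3$ by a reflection in $z$ of sufficiently high order. The extended field $\bar u$ is still horizontal and divergence free. Let $\bar q$ solve $\partial_t\bar q+\operatorname{div}(\bar u\bar q)=\varepsilon\Delta\bar q$ with the extended datum. This equation acts layer by layer, so $\bar q=q$ for $z>0$ and $\|\bar q\|_\infty\le C$. Apply (8.3) on $\mathbb R^3$ with $P=(1-\Delta-\partial_z^2)^{(m-1)/2}\partial_{x_i}$:

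$$\frac d{dt}\|\bar q\|_{H^{m-1}}\le C\Lambda\|\bar q\|_{H^{m-1}}+C\|\nabla_3\Psi\|_{H^m}.$$

Add the last two inequalities. Then (8.2), Gronwall's lemma and (8.1) give $\|\nabla_3\Psi(t)\|_{H^m}\le\exp(Ce^{Ct})$. This bound passes to the limit $\varepsilon\to0$, which proves (d) and completes the proof of the Theorem. ∎
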